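\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\sO}{\mathcal{O}}
\newcommand{\sE}{\mathcal{E}}
\newcommand{\sG}{\mathcal{G}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Sym}{Sym}

\begin{document}

\title[Strict nefness and rational connectedness]{On strict nefness and rational connectedness: a direct proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Li, Ou and Yang proved that a smooth complex projective variety $X$ is rationally connected if $\bigwedge^r T_X$ is strictly nef for some $r$. We give a short proof which does not use the structure theorems for varieties with nef anticanonical bundle. Koll\'ar's vanishing theorem provides one numerically flat vector bundle on a surface in $X$, and an intersection argument then produces curves which violate strict nefness.
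\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\noindent All varieties in this paper are integral and defined over $\C$. A line bundle on a projective variety is \emph{strictly nef} if it has positive degree on every curve. A vector bundle $\sG$ is strictly nef if this holds for the line bundle $\sO_{\sG}(1)$ on the space $\Proj \sG$ of its one-dimensional quotients. Strict nefness is weaker than ampleness, but Campana and Peternell \cite[Problem 11.4]{CP91} suggested that the two notions agree for anticanonical bundles.

\begin{conjecture}
A smooth projective variety $X$ with $-K_X$ strictly nef is Fano.
\end{conjecture}

\noindent Since Fano manifolds are rationally connected, the case $r=n$ of the following theorem of Li, Ou and Yang supports the conjecture. Our purpose is to give a simpler proof of their theorem.

\begin{theorem}[{\cite[Theorem 1.2]{LOY19}}]\label{main}
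A smooth projective variety $X$ of dimension $n$ is rationally connected if $\bigwedge^rT_X$ is strictly nef for some $1\leqslant r\leqslant n$.
\end{theorem}

\noindent The proof in \cite{LOY19} starts from Cao's theorem on the Albanese morphism \cite{Cao19} and from the decomposition theorem of Cao and H\"oring \cite{CH19}. It then obtains a $K_X$-trivial section from a periodic point of the monodromy. The two structure theorems were later given a unified proof in \cite{CCM21}. For $r=n$, the theorem was extended to klt pairs in \cite{LOWYZ21}, by means of the structure theorem of \cite{MW21} and Borel's fixed point theorem. In both proofs, most of the work lies in the quoted structure theorem. We replace it by the following statement, which we prove from standard results.

\begin{theorem}\label{surface}
Let $X$ be a smooth projective variety of dimension at least $2$ with $-K_X$ nef. If $X$ is not rationally connected, then there is a non-constant morphism $u:T\to X$ from a smooth projective surface such that $u^*K_X\equiv 0$ and $\pi_1(T)$ is isomorphic to a subgroup of finite index of $\pi_1(X)$.
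\end{theorem}

\noindent To find $T$, we pull back the maximal rationally connected (MRC) fibration to a general surface $S\subseteq X$, and embed the generic fiber in the projectivization of a numerically flat bundle $\sG$ on $S$. On an \'etale cover, $\sG$ has a full flag of subbundles, and this flag cuts the family down to $T$. We never need to know that the MRC fibration is a morphism, that it is locally trivial, or that its base has Kodaira dimension zero. Nor do we use the Albanese morphism, singular Hermitian metrics on direct images, foliations, or the Beauville--Bogomolov decomposition.

Apart from textbook material (see \cite{Laz04}), we use the following four results.
\begin{enumerate}
\item[(A)] If a smooth projective variety $X$ is not rationally connected, then some dense open subset of $X$ has a smooth proper morphism $\psi$ with connected fibers onto a variety of positive dimension whose smooth projective models have pseudo-effective canonical divisor. This is the MRC fibration of \cite{Cam92,KMM92}, combined with \cite[Corollary 1.4]{GHS03} and \cite[Corollary 0.3]{BDPP13}.
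\item[(B)] Let $f:V\to B$ be a surjective morphism of smooth projective varieties. If $L$ is a line bundle with $L\sim_\Q K_V+\Delta+f^*H$, where $(V,\Delta)$ is klt and $H$ is an ample $\Q$-divisor, then $H^i(B,f_*L)=0$ for $i>0$ \cite[Theorem 10.19]{Kol95}.
\item[(C)] On a smooth projective variety, a \emph{numerically flat} bundle, that is, a nef vector bundle with numerically trivial determinant, has a filtration by subbundles with Hermitian flat quotients \cite[Theorem 1.18]{DPS94}.
\item[(D)] If $X$ is smooth projective and $-K_X$ is nef, then $\pi_1(X)$ has subexponential growth \cite[Theorem 1]{DPS93}. In particular, it contains no non-abelian free group.
\end{enumerate}

Several of our ideas come from earlier work. The plan of finding a $K_X$-trivial subvariety with small fundamental group, and the final contradiction, are those of \cite{LOY19}. Normalizing a direct image by its determinant and proving its numerical flatness by Viehweg's fiber product trick \cite{Vie83} is the idea of \cite{Cao19,CH19}; see \cite{PZ19} for an algebraic treatment of numerical flatness over curves. We need it for only one bundle on a surface, and we derive it from (B) by an argument of Popa and Schnell \cite{PS14}. The main new point is that the intersection argument of Section \ref{cut}, together with Lemma \ref{etale}, makes the rest of the structure theory unnecessary.

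\section{Basic properties of numerically flat vector bundles}

\noindent We begin with three lemmas on vector bundles. We call a sheaf \emph{generically generated} if its global sections span its stalk at the generic point. Line bundles are often written additively, and pullbacks are omitted when the morphism is clear. On $\Proj\sG$ we write $\xi$ for $\sO_\sG(1)$.

The first lemma is a special case of \cite[Proposition 2.11]{CH19}. As there, we bound multiplicities along a curve, but we do so with a determinant instead of currents.

\begin{lemma}\label{nef}
Let $\sG$ be a vector bundle with trivial determinant on a smooth projective surface $S$. Suppose that there is a line bundle $M$ such that $\Sym^s\sG\otimes M$ is generically generated for all $s\gg0$. Then $\sG$ is numerically flat.
\end{lemma}

\begin{proof}
Suppose that $\xi\cdot C<0$ for a curve $C\subseteq P=\Proj\sG$. Choose an ample divisor $A$ on $P$ such that $\Omega_P$ is a subbundle of a direct sum of copies of $\sO_P(A)$. If a section of $s\xi+M$ vanishes to order exactly $l$ at a general point of $C$, then its leading term is a non-zero section of $(\Sym^l\Omega_P)(s\xi+M)|_C$. Hence $(lA+s\xi+M)\cdot C\geqslant0$. So there is a rational number $0<\eps<1$ such that, for $s\gg0$, every section of $s\xi+M$ vanishes to order at least $2\eps s$ at every point of $C$. We take $s$ such that $\eps s$ is an integer.

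Fix $y\in C$, with image $x\in S$. Trivialize $\sG$ and $M$ near $x$ so that $y$ is the origin of the affine fiber coordinates $t_1,\dots,t_p$, where $p+1$ is the rank of $\sG$. A section of $\Sym^s\sG\otimes M$ is then written as $\sum_{|I|\leqslant s}a_It^I$, and $a_I$ vanishes at $x$ to order at least $\eps s$ whenever $|I|\leqslant\eps s$. There are $\nu=\binom{s+p}{p}$ multi-indices in all, and $\binom{\eps s+p}{p}\geqslant\eps^p\nu$ of them satisfy this inequality. The determinant of $\nu$ generically independent sections is therefore a non-zero section of $\nu M$ which vanishes at $x$ to order at least $\eps^{p+1}s\nu$. But this order is at most $\nu M\cdot H$, where $H$ is a very ample divisor on $S$. This is impossible for large $s$.
\end{proof}

\begin{lemma}\label{flag}
Let $\sG$ be a numerically flat bundle on a smooth projective variety $S$ such that $\pi_1(S)$ contains no non-abelian free group. Then the pullback of $\sG$ to some finite \'etale cover has a filtration by subbundles whose quotients are numerically trivial line bundles.
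\end{lemma}

\begin{proof}
Consider the flat quotients given by (C). Their monodromy groups are virtually solvable, because a subgroup of $\mathrm{GL}_m(\C)$ either is virtually solvable or contains a non-abelian free group \cite{Tit72}. By the Lie--Kolchin theorem, they become triangular on a finite \'etale cover. There we can refine the filtration so that its quotients are flat line bundles.
\end{proof}

\noindent The third lemma rests on a non-vanishing principle which goes back to \cite[Proposition 1.16]{DPS94}.

\begin{lemma}\label{etale}
Let $\sG$ be a nef vector bundle on a smooth projective variety $S$. If a subvariety $W\subseteq\Proj\sG$ dominates $S$ and $\xi|_W\equiv0$, then the normalization of $W$ is finite and \'etale over $S$.
\end{lemma}

\begin{proof}
Since $\xi$ is relatively ample, $W$ is finite over $S$. Let $W'$ be the normalization of $S$ in the Galois closure of $\C(W)/\C(S)$, let $G$ be the Galois group, and let $\sigma:W'\to W$ be the natural morphism. It suffices to show that $G$ acts freely on $W'$.

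Let $\gamma\in G$ fix a closed point $w$. The morphisms $\sigma$ and $\sigma\circ\gamma$ correspond to surjections $q:\sG_{W'}\to Q$ and $q':\sG_{W'}\to Q'$ onto numerically trivial line bundles, and they agree exactly at the zeros of
$$q\wedge q':\ {\textstyle\bigwedge^2}\sG_{W'}\to Q\otimes Q'.$$
This map vanishes at $w$. If it were non-zero, then on the normalization of a suitable curve through $w$, its image would be a quotient of negative degree of a nef bundle. Hence $\sigma\circ\gamma=\sigma$. The same holds for the conjugates of $\gamma$, since they also have fixed points. Thus $\gamma$ acts trivially on every conjugate of $\C(W)$, and $\gamma=1$.
\end{proof}

\section{Generic generation of direct images}

\noindent The following lemma is a form of \cite[Variant 1.6]{PS14}, and we prove it by the method of that paper.

\begin{lemma}\label{generation}
Let $B$ be a smooth projective curve or surface, $H$ a very ample divisor on $B$, and $B^\circ\subseteq B$ a dense open subset. Let $g:V\to B^\circ$ be a projective surjective morphism from a Gorenstein variety, with smooth generic fiber $V_\eta$. Let $L$ be a line bundle on $V$ such that $L|_{V_\eta}$ is globally generated and
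$$L\sim_\Q m(K_V+\Delta),$$
where $m$ is a positive integer and $\Delta$ is an effective $\Q$-Cartier divisor which is klt on $V_\eta$. Then $g_*(L+3mH)$ is generically generated.
\end{lemma}

\begin{proof}
We first claim that $g_*P$ is generically generated for every line bundle $P\sim_\Q K_V+\Theta+cH$, where $c>2$ is rational and $\Theta$ is effective and klt on $V_\eta$.

Choose a smooth projective variety $\widetilde V$ and a morphism $f:\widetilde V\to B$ which over $B^\circ$ factors through a resolution $\mu:f^{-1}(B^\circ)\to V$. Extend $\mu^*(P-K_V)$ to a line bundle $\widetilde P$ on $\widetilde V$. Extend $\mu^*\Theta$ to a $\Q$-divisor $\widetilde\Theta\sim_\Q\widetilde P-cH$, which need not be effective. After blowing up, we may assume that $\widetilde\Theta$ has simple normal crossing support. By (B), the sheaf
$$\mathcal K=f_*\big(K_{\widetilde V}+\widetilde P-\lfloor\widetilde\Theta\rfloor\big)$$
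satisfies $H^i(B,\mathcal K(-iH))=0$ for $i=1,2$. So it is globally generated, by Castelnuovo--Mumford regularity. The trace map $\mu_*\omega_{f^{-1}(B^\circ)}\to\omega_V$ induces a map $\mathcal K|_{B^\circ}\to g_*P$, which is an isomorphism at the generic point because $\Theta$ is klt on $V_\eta$. This proves the claim.

Now let $t\geqslant 3m$ be the least integer such that $g_*(L+tH)$ is generically generated. Then finitely many sections of $L+tH$ generate it on $V_\eta$. Let $G$ be the divisor of a general linear combination of them. By Bertini's theorem, $\Theta=\Delta+\frac{m-1}{m}G$ is klt on $V_\eta$, and
$$L+(t-1)H\sim_\Q K_V+\Theta+\Big(\frac tm-1\Big)H.$$
If $t>3m$, then the claim contradicts the minimality of $t$.
\end{proof}

\section{Multisections of MRC fibrations}

\noindent This section contains the proof of Theorem \ref{surface}, and $X$ is as in that theorem. In the first part we construct the bundle $\sG$. In the second part we cut out the surface $T$. We put $N=-K_X$ and fix a very ample divisor $A$ on $X$.

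\subsection{A numerically flat bundle on a surface}

Let $\psi$ be as in (A), and let $d\geqslant 0$ be the dimension of its fibers. Let $Z$ be a resolution of the closure of the set of these fibers in the Hilbert scheme of $X$. Let $\Gamma$ be a resolution of the universal family over $Z$ which does not change the smooth locus. We obtain morphisms
$$X\xleftarrow{\ \pi\ }\Gamma\xrightarrow{\ \varphi\ }Z,$$
and $\pi$ is birational. The effective exceptional divisor $E=K_\Gamma-\pi^*K_X$ does not dominate $Z$, because $\psi$ is proper.

The morphism $\varphi$ is flat outside a closed subset $Z_1\subseteq Z$ of codimension at least $2$. As the universal family is flat, $\pi(\varphi^{-1}(Z_1))$ has codimension at least $2$ in $X$. Let $U$ be the complement of $\pi(E)\cup\pi(\varphi^{-1}(Z_1))$. Then $\pi$ is an isomorphism over $U$, and $\varphi\circ\pi^{-1}$ maps $U$ to $Z\setminus Z_1$. The divisor $\kappa=\pi_*\varphi^*K_Z$ is pseudo-effective, so for every integer $J\geqslant1$ we can fix an effective $\Q$-divisor $F_J\sim_\Q J\kappa+A$.

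Let $S$ be a surface cut out by very general members of $|A|$, with $S=X$ if $\dim X=2$. Put $H=A|_S$ and let $C\in|H|$ be very general. Then $S\setminus U$ is finite, $C\subseteq U$, no $F_J$ contains $C$, and $\psi$ is not constant on $S$. By the Lefschetz theorem, $\pi_1(S)\cong\pi_1(X)$. For $B=S$ or $B=C$, we put $B^\circ=B\cap U$ and consider
$$g:Y_B=\Gamma\times_ZB^\circ\to B^\circ.$$
On $Y_B$, the divisors $A$, $N$ and $E$ are always pulled back through $\Gamma$, whereas $H$, $\kappa$ and $F_J$ are pulled back through $B$.

Let $g_j:Y_B^j\to B^\circ$ be the $j$-th fiber power of $g$. For a divisor $D$ on $Y_B$, we write $D^{[j]}$ for the sum of its pullbacks by the $j$ projections. The morphism $g$ is flat with Gorenstein fibers, and its general fiber is smooth and connected. Hence $Y_B^j$ is a Gorenstein variety, and base change for $\omega_{\Gamma/Z}$ gives
\begin{equation}\label{canonical}
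K_{Y_B^j}\sim(E-N)^{[j]}+K_B-j\kappa.
\end{equation}

For $k\geqslant0$, the sheaf $g_*(A+kE)$ is reflexive since $g$ is flat. It therefore extends uniquely to a vector bundle $\sE_{B,k}$ on $B$. Sections and morphisms of vector bundles also extend from $B^\circ$ to $B$. Since $E$ misses the generic fiber, the rank $\rho\geqslant1$ of $\sE_{B,k}$ does not depend on $k$. By flat base change and the projection formula,
\begin{equation}\label{kunneth}
(g_j)_*\big((A+kE)^{[j]}\big)\cong\sE_{B,k}^{\otimes j}|_{B^\circ}.
\end{equation}
We shall apply the next lemma twice, once on $S$ and once on $C$.

\begin{lemma}\label{key}
Let $j\geqslant1$, $k\geqslant0$ and $b\in\{0,1\}$ be integers, and let $\theta$ be a $\Q$-divisor on $B$. Suppose that there is an effective $\Q$-Cartier divisor
$$D\sim_\Q(A+bN+kE)^{[j]}-\theta$$
on $Y_B^j$. Then there are an integer $m\geqslant1$ and a divisor $M$ on $B$ such that $\sE_{B,k+m}^{\otimes j(s+1)}(M-s\theta)$ is generically generated for every integer $s\geqslant1$ for which $s\theta$ is integral.
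\end{lemma}

\begin{proof}
Choose $m$ such that $\frac1mD$ is klt on the generic fiber. Given $s$, put $J=j(s+1)$ and $\eps=\frac1{s+1}$. We regard $Y_B^J$ as the $(s+1)$-st fiber power of $Y_B^j$, and let
$$D'\sim_\Q(A+bN+kE)^{[J]}-(s+1)\theta$$
be the sum of the $s+1$ pullbacks of $D$. A product of klt pairs is klt, as one sees on the product of log resolutions. So $\frac1mD'$ is klt on the generic fiber, with the same $m$ for all $s$.

Since $N$ is nef, the $\Q$-divisor $\eps A+(m-(1-\eps)b)N$ is ample on $X$. By Bertini's theorem, there is an effective $\Q$-divisor
$$G\sim_\Q\big(\eps A+(m-(1-\eps)b)N\big)^{[J]}$$
such that
$$\Delta=\frac1m\Big((1-\eps)D'+G+\eps kE^{[J]}\Big)+F_J$$
is klt on the generic fiber. Here we use that $E^{[J]}$ and $F_J$ miss this fiber. By \eqref{canonical},
$$m(K_{Y_B^J}+\Delta)\sim_\Q\big(A+(k+m)E\big)^{[J]}-s\theta+m(K_B+H).$$
Lemma \ref{generation} and \eqref{kunneth} now give the assertion with $M=m(K_B+4H)$.
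\end{proof}

\begin{proposition}\label{bundle}
The bundle $\sE=\sE_{S,k}$ is independent of $k$ for $k\gg0$, and $\sG=\sE^{\otimes\rho}\otimes(\det\sE)^{-1}$ is numerically flat.
\end{proposition}

\begin{proof}
Put $\delta_k=\det\sE_{S,k}$. By \eqref{kunneth}, the inclusion $\delta_k\subseteq\sE_{S,k}^{\otimes\rho}$ is a non-zero section of $(A+kE)^{[\rho]}-\delta_k$. So Lemma \ref{key} with $b=0$ provides $m$ and $M$, depending on $k$, such that
\begin{equation}\label{gg}
\sE_{S,k+m}^{\otimes\rho(s+1)}(M-s\delta_k)\ \text{ is generically generated for all } s\geqslant1.
\end{equation}
The section $x\mapsto(\pi^{-1}(x),x)$ of $Y_S\to S^\circ$ does not meet $E$. Restriction to it is a non-zero map $\sE_{S,k+m}\to\sO_S(H)$. Hence $\rho(s+1)H+M-s\delta_k$ has a non-zero section for all $s\geqslant 1$, and so $\delta_k\cdot H\leqslant\rho H^2$. On the other hand, each strict inclusion in the chain $\sE_{S,0}\subseteq\sE_{S,1}\subseteq\cdots$ increases the integer $\delta_k\cdot H$. The chain is therefore stationary.

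For $k\gg0$, the bundle in \eqref{gg} is $\sG^{\otimes(s+1)}(M+\det\sE)$, which surjects onto $(\Sym^{s+1}\sG)(M+\det\sE)$. As $\det\sG$ is trivial, Lemma \ref{nef} applies.
\end{proof}

\subsection{Proof of Theorem \ref{surface}}\label{cut}

Fix $k\gg0$ as in Proposition \ref{bundle} and put $\delta=\det\sE$. The evaluation map
$$g^*\sG\to\sO_{Y_S}\big(\rho(A+kE)-\delta\big)$$
defines a rational map $Y_S\dashrightarrow\Proj\sG$, which is a closed embedding over a dense open subset of $S$. Let $R\subseteq\Gamma\times\Proj\sG$ be the closure of its graph. This is a projective variety of dimension $d+2$ on which $\xi$, $N$ and $H$ are nef. Over $S^\circ$, it is the blow-up of $Y_S$ along the base ideal of the evaluation map. Thus, over $S^\circ$, the divisor $\rho(A+kE)-\delta-\xi$ is linearly equivalent to an effective one. We put
$$\Lambda=\xi+\rho N.$$

\begin{lemma}\label{zero}
We have $\Lambda^{d+1}\cdot H=0$ on $R$.
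\end{lemma}

\begin{proof}
The variety $R$ does not depend on $C$, and $C$ is very general. So the preimage $R_C$ of $C$ in $R$ is a variety which maps birationally to $Y_C$, and it is not contained in the effective divisor above. Moreover, $\sE_{C,l}\cong\sE|_C$ for all $l\geqslant k$, because $C$ contains no associated point of the sheaves $R^1g_*(A+lE)$ on $S^\circ$.

Suppose that $\Lambda^{d+1}\cdot H>0$. Then the nef divisor $\Lambda$ is big on $R_C$, and hence $\rho(A+N+kE)-\delta$ is big on $Y_C$. Put $\theta=(\frac1\rho\delta+\eps H)|_C$ for a small rational $\eps>0$. Then $A+N+kE-\theta$ is still big on $Y_C$. By Lemma \ref{key} with $j=b=1$, the bundle $(\sE|_C)^{\otimes(s+1)}(M-s\theta)$ is generically generated for a fixed $M$ and arbitrarily large $s$. Its slope is then non-negative. But this slope equals
$$\tfrac1\rho\,\delta\cdot C+\deg M-s\eps H^2,$$
which is negative for large $s$.
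\end{proof}

\begin{proof}[Proof of Theorem \ref{surface}]
By (D) and Lemma \ref{flag}, there are a connected finite \'etale cover $S'\to S$ and a filtration $0=\sG_0\subset\sG_1\subset\cdots$ of $\sG_{S'}$ whose quotients are numerically trivial line bundles. Consider the subvarieties $W$ of $R'=R\times_SS'$ which dominate $S'$ and satisfy
$$\Lambda^{\dim W-1}\cdot H\cdot W=0.$$
By Lemma \ref{zero}, $R'$ itself is one of them. Choose $W$ of minimal dimension $e+2$.

We claim that $e=0$. Let $i$ be the least index such that the tautological map $\sG_i|_W\to\sO_W(\xi)$ is non-zero. This map factors through the line bundle $\sG_i/\sG_{i-1}$, so its zero scheme is an effective Cartier divisor on $W$ which is numerically equivalent to $\xi$. The divisor $\xi$ is ample on the general fiber of $W\to S'$. Hence, if $e\geqslant1$, some component $W_1$ of this zero scheme dominates $S'$. Since $\xi$, $N$ and $H$ are nef,
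$$0\leqslant\Lambda^e\cdot H\cdot W_1\leqslant\Lambda^e\cdot\xi\cdot H\cdot W\leqslant\Lambda^{e+1}\cdot H\cdot W=0.$$
This contradicts the minimality of $W$ and proves the claim.

Let $T$ be a resolution of the surface $W$, and let $u$ be the composition $T\to R\to\Gamma\to X$. A point of $T$ over a general point $x\in S$ is sent into the fiber of $\psi$ through $x$. As $\psi$ is not constant on $S$, neither is $u$.

On $T$, the nef divisors $\xi$ and $N$ satisfy $\xi\cdot H=N\cdot H=0$, while $H^2>0$. By the Hodge index theorem, both are numerically trivial. In particular $u^*K_X\equiv0$. Finally, $W$ maps birationally onto its image in $\Proj\sG_{S'}$, and $\xi$ is numerically trivial on this image. By Lemma \ref{etale}, $T$ is birational to a finite \'etale cover of $S$. Hence $\pi_1(T)$ is isomorphic to a subgroup of finite index of $\pi_1(S)\cong\pi_1(X)$.
\end{proof}

\section{Strictly nef exterior powers of the tangent bundle}

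\noindent It remains to deduce Theorem \ref{main}. The argument is modeled on \cite[Lemma 3.2]{LOY19}.

\begin{proof}[Proof of Theorem \ref{main}]
If $n=1$, then $\deg T_X>0$ and $X\cong\mathbb P^1$. Let $n\geqslant2$, and suppose that $X$ is not rationally connected. The determinant of $\bigwedge^rT_X$ is a positive multiple of $-K_X$, so $-K_X$ is nef. Let $u:T\to X$ be given by Theorem \ref{surface}. Then $u^*\bigwedge^rT_X$ is numerically flat. By (D) and Lemma \ref{flag}, its pullback to some finite \'etale cover $T'$ of $T$ has a numerically trivial quotient line bundle. This quotient defines a morphism $T'\to\Proj\bigwedge^rT_X$ lying over $u$, which is non-constant since $u$ is. The tautological line bundle has degree zero on every curve in its image. Thus $\bigwedge^rT_X$ is not strictly nef, a contradiction.
\end{proof}

\begin{remark}
Li, Ou and Yang deduce from Theorem \ref{main} that $X\cong\mathbb P^n$ if $T_X$ is strictly nef, and that $X$ is $\mathbb P^n$ or a quadric if $n\geqslant3$ and $\bigwedge^2T_X$ is strictly nef \cite[Theorems 1.4 and 1.5]{LOY19}. Their deductions use \cite{Cao19,CH19} only through Theorem \ref{main}, so these two characterizations no longer depend on those structure theorems either. For further results when $r<n$, see \cite{Gac22,Wat22}.
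\end{remark}

\end{document}
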